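\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textbf{\LARGE Sharp Remainder Estimates for the Renormalization Group Method with Arbitrary Frequencies}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}

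The renormalization group (RG) method reduces an almost periodic system $\dot x=\eps g(t,x,\eps)$ to an autonomous one up to a remainder, provided that small divisors do not interfere. We prove that, with no condition on the frequencies, such a system is exactly conjugate to a slowly varying one. If $g$ is holomorphic in $x$, the new system is holomorphic for $|\mathrm{Im}\,t|<\alpha/\eps$, where $\alpha$ is any imaginary time up to which the averaged flow exists. For each group of frequencies and each weighted Fourier class, we show that the $m$-th order RG transformation is bounded throughout the class if and only if an explicit number $M_m$ is finite. The remainder is then at most $C\eps^{m+1}m!\,M_m\rho^{-m}$, where $\rho$ is any radius of existence of the averaged flow in complex time. On bounded convex domains this rate is attained at any regular point of any averaged field, for a generic oscillating part.

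\section{Introduction}

Perturbation theory replaces a differential equation by a simpler one, and its basic task is to determine the cost of the replacement. We study this question for
\begin{equation}\label{sys}
\dot x=\eps g(t,x,\eps),
\end{equation}
where $g$ is almost periodic in $t$ and $\eps$ is small.

The expansion of a solution in powers of $\eps$ contains terms that grow polynomially in $t$. The renormalization group (RG) method of Chen, Goldenfeld and Oono \cite{CGO}, like the averaging method \cite{BM}, removes them. A change of variables $x=y+\eps u_1(t,y)+\dots+\eps^mu_m(t,y)$ brings Eq.\eqref{sys} into the form
\begin{equation}\label{nf}
\dot y=\eps R_1(y)+\dots+\eps^mR_m(y)+\eps^{m+1}S_m(t,y,\eps).
\end{equation}
The main theorem of Chiba \cite[Thm.2.5]{Ch} asserts that this can be done with bounded $u_k$ and $S_m$ if the Fourier exponents of $g$ have no accumulation point. An error estimate $O(\eps^m)$ on the time scale $1/\eps$ follows. It remains to ask which frequencies can be allowed, and how large the remainder is. The first question needs care, since sums of exponents may accumulate when the exponents do not. In fact the hypothesis of \cite{Ch} does not suffice for $m=2$ (Example \ref{ex1}), and we use no theorem of that paper.

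Much is known for analytic systems with special frequencies. For periodic $g$, Neishtadt \cite{N} made the remainder $O(e^{-c/\eps})$, and Sauzin \cite{Sa} and Ramis and Sch\"afke \cite{RS} proved that the formal series are Gevrey of order one. Treschev \cite{T1} showed that $c$ may be any imaginary time up to which the flow of $R_1$ exists. Sim\'o \cite{Si} treated finitely many Diophantine frequencies, and Pronin and Treschev \cite{PT} obtained an explicit exponent in that case; see the survey \cite{T2}. The constants of \cite{T1,PT} concern transformations built by continuous averaging. For the partial sums of the formal series, explicit bounds in terms of norms and widths of analyticity were given by Chartier, Murua and Sanz-Serna \cite{CMS}. Gelfreich and Vieiro \cite{GV1,GV2} gave such bounds for near-identity maps.

Our first aim is to remove every hypothesis on the frequencies. We show that Eq.\eqref{sys} is conjugate, with no remainder, to an almost periodic system that varies only on the time scale $1/\eps$. This holds for holomorphic fields (Thm.\ref{exact}) and for smooth fields (Thm.\ref{smooth}). In the holomorphic case it gives an estimate of the time-dependent part for any group of frequencies, finitely generated or not. The exponents of \cite{T1,PT} are special cases, and the constant in the exponent cannot be increased in general (Prop.\ref{ex2}).

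Our second aim is to determine the size of the RG series itself. For each weighted Fourier class we define numbers $M_m$ that measure the small divisors. If $M_m<\infty$, then Eq.\eqref{nf} holds with $|S_m|\le C\,m!\,M_m\rho^{-m}$ (Thm.\ref{series}). Here $C$ is independent of $m$, and $\rho$ depends only on the complex flow of $R_1$, however large the oscillating part of $g$ may be. Both the condition and the rate are optimal for generic $g$ with prescribed $R_1$ (Thm.\ref{generic}). For periodic $g$, Sauzin \cite{Sa2} has approached the best constant through the Borel transform, and we claim no priority for the periodic case of the upper bound.

The main tool is to replace $d/dt$ in Eq.\eqref{sys} by the Cauchy--Riemann operator on a strip. The resulting equation has the form of Floer's equation \cite{Fl}, and it is solved by a contraction with no loss of derivatives. The use of the imaginary-time flow comes from \cite{T1}. Recovering Gevrey bounds from exponentially small differences is a familiar device of Gevrey asymptotics, and the passage from linear to generic divergence follows the potential-theoretic idea of P\'erez-Marco \cite{PM}. Unlike the transformations of \cite{T1,PT}, our exact transformation is not claimed to be symplectic for Hamiltonian $g$.

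\section{Renormalization group method}

In this section we solve the Cauchy--Riemann equation, state the main theorems and give two examples.

\subsection{Setting, definitions and basic lemmas}

We use the maximum norm on $\C^n$ and write $K_r$ for the open $r$-neighborhood of a set $K$. The time mean of $F$ is $\av F$, and $F_\lambda=\av{Fe^{-i\lambda t}}$. See \cite{Fi} for almost periodic functions.

Fix an open set $D\subset\C^n$, an additive subgroup $\Gamma\ne\{0\}$ of $\R$, and an even subadditive function $W:\Gamma\to[0,\infty)$ with $W(0)=0$. We use one of the following assumptions on $\R\times D\times\{|\eps|<\eps_1\}$.

\medskip\noindent
\textbf{(H)} $g$ is a uniform limit of finite sums $\sum_{\lambda\in\Gamma}c_\lambda(x,\eps)e^{i\lambda t}$ with bounded holomorphic coefficients.

\smallskip\noindent
\textbf{(H$_W$)} $g=\sum_{\lambda\in\Gamma}g_\lambda(x,\eps)e^{i\lambda t}$, where the $g_\lambda$ are holomorphic and $\sum e^{W(\lambda)}\sup|g_\lambda|<\infty$.

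\medskip
After the domain is shrunk, (H) holds for every holomorphic field that is almost periodic uniformly on compact sets, with $\Gamma$ containing its exponents. The stronger assumption (H$_W$) also records regularity in $t$. Put
\begin{equation}
\mu(L)=\sup_{\lambda\in\Gamma\setminus\{0\}}e^{-W(\lambda)-L|\lambda|},\qquad
M_m=\sup_{\lambda\in\Gamma\setminus\{0\}}\frac{e^{-W(\lambda)}}{|\lambda|^m},\qquad N_m=m!\,M_m .
\end{equation}
Since $W\ge0$, and since we may test the supremum on one fixed $\lambda$,
\begin{equation}\label{Nm}
N_k\le N_m^{k/m}\quad(1\le k\le m),\qquad N_m^{1/m}\to\infty .
\end{equation}

\begin{dfn}
Let $G_k(t,x_0,\dots,x_{k-1})$ be the coefficient of $\eps^k$ in $\eps g(t,x_0+\eps x_1+\cdots,\eps)$. Define recursively
\begin{equation}\label{rec}
\begin{gathered}
P_k=G_k(t,y,u_1,\dots,u_{k-1})-\sum_{j=1}^{k-1}Du_j\,R_{k-j},\\
R_k=\av{P_k},\qquad u_k=\int_0^t(P_k-R_k)\,dt' .
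\end{gathered}
\end{equation}
The \emph{$m$-th order RG transformation} is $\psi^{(m)}_t(y)=y+\sum_{k\le m}\eps^ku_k(t,y)$. The \emph{$m$-th order RG equation} is $\dot y=R^{(m)}(y):=\sum_{k\le m}\eps^kR_k(y)$.
\end{dfn}

This is the definition of \cite{Ch}, with the constants of integration fixed by $u_k(0,y)=0$. Substituting $x=\psi^{(m)}_t(y)$ gives Eq.\eqref{nf} with
\begin{equation}\label{S}
\eps^{m+1}S_m=(D\psi^{(m)})^{-1}(B-\partial_t\psi^{(m)}),\qquad B=\eps g(t,\psi^{(m)},\eps)-D\psi^{(m)}R^{(m)} .
\end{equation}
By Eq.\eqref{rec}, $\partial_t\psi^{(m)}$ is the Taylor polynomial of degree $m$ of $B$ in $\eps$, and $S_m(t,y,0)=P_{m+1}$.

We write $f=R_1=\av{g(\cdot,\cdot,0)}$, and $\varphi_\zeta$ for the flow of $f$ in complex time.

\begin{dfn}\label{adm}
Let $K\subset D$. A number $\alpha>0$ is an \emph{admissible width} for $K$ if $\varphi_\zeta(y)$ exists for $y\in K$, $\zeta\in[-i\alpha,i\alpha]$, and stays at a distance from $\partial D$ that is bounded below. A number $\rho>0$ is an \emph{admissible radius} if the same holds for $|\zeta|\le\rho$.
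\end{dfn}

By the Cauchy and Gronwall inequalities, both conditions persist when $\alpha$, $\rho$ and $K$ are slightly enlarged, and $(D\varphi_\zeta)^{\pm1}$ is bounded there.

We shall solve
\begin{equation}\label{CR}
(\partial_t+i\partial_s)H=\eps g(t,H,\eps),\qquad t\in\R,\quad |s|\le L .
\end{equation}
If $g=f$, then $H=\varphi_{-i\eps s}(y)$ is a solution. Put $s=L\sigma$ and $\eps=\kappa/L$. Here $L\ge L_0$, and $\kappa$ ranges over a set $Q$ that is either $\{\alpha\}$ for an admissible width or the open disk of an admissible radius. Choose $\sigma_0\in(1,2)$ and $r>0$ such that $\varphi_{-i\kappa\sigma}(K_r)$ stays away from $\partial D$ for $|\sigma|\le\sigma_0$ and $\kappa\in Q$.

Consider functions $c(\sigma,x,\kappa,L)$ on $[-\sigma_0,\sigma_0]\times K_r\times Q\times[L_0,\infty)$ that are $C^2$ in $\sigma$ and holomorphic in $x$, and also in $\kappa$ if $Q$ is a disk. Give them the norm $\|c\|=\sum_{j\le2}\sup|\partial_\sigma^jc|/j!$. Let $\cF$ be the completion of the finite sums $F=\sum_{\lambda\in\Gamma}F_\lambda e^{i\lambda t}$, with such coefficients of finite norm, under
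\[
\|F\|=\sup_t\|F(t)\|\quad\text{in case (H)},\qquad \|F\|=\sum_\lambda e^{W(\lambda)}\|F_\lambda\|\quad\text{in case (H$_W$)}.
\]
We write $\|\cdot\|'$ for these norms with the $\sigma$-derivatives omitted. Note that the supremum over $L$ is taken inside the sum.

The space $\cF$ is a Banach algebra. After a decrease of $r$, Cauchy's inequality gives $\|DF\|\le C\|F\|$. For small $\xi\in\cF^n$, Taylor's series then shows that $F(x+\xi)$ lies in $\cF$, has norm at most $C\|F\|$, and is Lipschitz in $\xi$ with constant $C\|F\|$. Below, $r$ is decreased finitely many times without comment, and $C$ is independent of $L_0$.

\begin{lem}\label{L1}
There is $\eta=\eta(L_0)$, tending to $0$ as $L_0\to\infty$, with the following property. For large $L_0$ there is $\xi\in\cF^n$ with $\|\xi\|\le C\eta$, vanishing for $\kappa=0$, such that $H=\varphi_{-i\eps s}(y+\xi(t,\sigma,y))$ solves Eq.\eqref{CR}. Under (H$_W$) we may take
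\begin{equation}\label{eta}
\eta=\frac1{L_0}+\sum_{\lambda\ne0}e^{W(\lambda)}\sup|g_\lambda|\,\min\Bigl(1,\frac1{L_0|\lambda|}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\bar\partial=L\partial_t+i\partial_\sigma$ and $H=\varphi_{-i\kappa\sigma}(Y)$. Then Eq.\eqref{CR} becomes $\bar\partial Y=F(t,\sigma,Y)$ for $|\sigma|\le1$, where
\begin{equation}\label{F}
F(t,\sigma,x)=\kappa\,D\varphi_{-i\kappa\sigma}(x)^{-1}\bigl(g(t,\cdot,\kappa/L)-f\bigr)(\varphi_{-i\kappa\sigma}(x)).
\end{equation}
We have $\|F\|\le C$ and $\|\av F\|\le C/L_0$.

We first invert $\bar\partial$. Let $\theta$ be an even smooth real function, equal to $1$ on $[-1,1]$ and supported in $(-\sigma_0,\sigma_0)$. Set
\[
(\cT G)(t,\sigma)=\iint k(\tau,\sigma-\sigma')\,\theta(\sigma')\,G(t-L\tau,\sigma')\,d\tau\,d\sigma',\qquad
k(\tau,\sigma)=\frac{e^{-(\tau+i\sigma)^2}}{2\pi(\tau+i\sigma)} .
\]
The kernel is integrable on $|\sigma|\le2\sigma_0$, and $\sigma$-derivatives can be moved onto $\theta G$. Hence $\cT$ is bounded on $\cF$ in both norms. Differentiating in $\nu$, and letting $\nu\to\pm\infty$ to fix the constant, we find
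\[
\hat k(\nu,\sigma):=\int e^{-i\nu\tau}k\,d\tau=-ie^{-\nu\sigma}\bigl(\Theta(\nu)-\mathbf 1_{\sigma<0}\bigr),\qquad
\Theta(\nu)=\frac1{2\sqrt\pi}\int_{-\infty}^\nu e^{-v^2/4}dv .
\]
Thus $(i\nu+i\partial_\sigma)\hat k=\delta$, which gives $\bar\partial\cT G=\theta G$ for finite sums $G$. By passing to the limit, $\cT G$ is $C^1$ in $(t,\sigma)$ and satisfies this identity for every $G\in\cF$. The formula also gives $\int_{|\sigma|\le2\sigma_0}|\hat k|\,d\sigma\le C\min(1,1/|\nu|)$, so
\[
\|\cT(ce^{i\lambda t})\|\le C\min\bigl(1,1/(L_0|\lambda|)\bigr)\|ce^{i\lambda t}\| .
\]
Consequently $U:=\cT F$ satisfies $\|U\|\le C\eta$. Under (H$_W$) this holds with Eq.\eqref{eta}. Under (H), approximating $g-\av g$ uniformly by finite sums of mean zero shows that $\|U\|\to0$, and we take $\eta=\|U\|+1/L_0$.

Now put $Y=Z+U(t,\sigma,Z)$. For $|\sigma|\le1$ we have $\bar\partial Y=(I+DU)\bar\partial Z+F(t,\sigma,Z)$. The equation therefore becomes $\bar\partial Z=F^\sharp(t,\sigma,Z)$, where
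\[
F^\sharp(x)=(I+DU(x))^{-1}\bigl(F(x+U(x))-F(x)\bigr),\qquad\|F^\sharp\|\le C\eta .
\]
For small $\eta$, the map $z\mapsto\cT[F^\sharp(y+z)]$ is a contraction of a ball of radius $C\eta$ in $\cF^n$. With its fixed point $z$, put $\xi=z+U(y+z)$. For $\kappa=0$ we have $F=0$ and hence $\xi=0$.
\end{proof}

The constants and the required size of $L_0$ depend on $g$ only through a bound for its norm, the distance in Definition \ref{adm} and the function $\eta$. The next lemma explains why Eq.\eqref{CR} is useful.

\begin{lem}\label{L2}
The function $V=i(D_yH)^{-1}\partial_sH$ is holomorphic in $t+is$ for $|s|<L$, and $\|LV-\kappa f\|'\le C\eta$. The map $h_t(y)=H(t,0,y)$ satisfies
\begin{equation}\label{conj}
\partial_th+Dh\,V(t,0,y)=\eps g(t,h,\eps).
\end{equation}
\end{lem}

\begin{proof}
Since $H$ is $C^2$ in $s$, Eq.\eqref{CR} shows that $\partial_sH$ is $C^1$ in $(t,s)$. So is $D_yH$, by Cauchy's formula. The right hand side of Eq.\eqref{CR} does not contain $s$ or $y$ explicitly. Therefore $\partial_sH$ and $D_yH$ solve the same linear equation
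\[
(\partial_t+i\partial_s)X=\eps Dg(t,H,\eps)X,
\]
and it follows that $(\partial_t+i\partial_s)V=0$. Using $f(\varphi_\zeta(x))=D\varphi_\zeta(x)f(x)$, we obtain
\[
LV=(I+D\xi)^{-1}\bigl(\kappa f(y+\xi)+i\partial_\sigma\xi\bigr),
\]
which proves the estimate. Eq.\eqref{conj} is Eq.\eqref{CR} at $s=0$.
\end{proof}

Suppose that $Z$ is continuous and almost periodic on the closed strip and holomorphic in $t+is$ inside it. Its Fourier coefficients at height $s$ satisfy $Z_\lambda(s)=Z_\lambda(0)e^{-\lambda s}$, so
\begin{equation}\label{decay}
|Z_\lambda(0)|\le e^{-L|\lambda|}\sup_{|s|\le L}|Z_\lambda(s)| .
\end{equation}

\subsection{Main theorems}

The first two theorems require no condition on $\Gamma$.

\begin{thm}[Exact RG equation]\label{exact}
Assume (H), and let $\alpha$ be an admissible width for $K$. There are $r,C>0$ and $\eta_\eps\to0$ with the following property. For small $\eps>0$ there are injective holomorphic maps $h_t:K_r\to D$, with $|h_t-id|\le C\eta_\eps$, such that $x=h_t(y)$ transforms Eq.\eqref{sys} exactly into
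\begin{equation}\label{slow}
\dot y=\eps\cR(t,y).
\end{equation}
Moreover:

\noindent(i) $h$ and $\cR$ are almost periodic with exponents in $\Gamma$. They are real if $g$ and $K$ are real and $D$ is invariant under conjugation.

\noindent(ii) $\cR$ is holomorphic for $|\mathrm{Im}\,t|<\alpha/\eps$, $y\in K_r$, and $|\cR-R_1|\le C\eta_\eps$ there. In particular $|\cR_\lambda|\le C\eta_\eps e^{-\alpha|\lambda|/\eps}$ for $\lambda\ne0$.

\noindent(iii) Under (H$_W$), $\eta_\eps$ is given by Eq.\eqref{eta} with $L_0=\alpha/\eps$, and for real $t$
\[
|\cR(t,y)-\av\cR(y)|\le C\eta_\eps\,\mu(\alpha/\eps).
\]
\end{thm}

\begin{proof}
Take $Q=\{\alpha\}$ and $L=L_0=\alpha/\eps$ in Lemmas \ref{L1} and \ref{L2}, and put $\cR(t+is,y)=V(t,s,y)/\eps$. The map $h_t=id+\xi(t,0,\cdot)$ is $C^1$-close to the identity on a neighborhood of $K_r$, so it is injective. Eq.\eqref{conj} is the required conjugacy. Almost periodicity holds by the definition of $\cF$. In the real case every step commutes with $G(t,\sigma,x)\mapsto\overline{G(t,-\sigma,\bar x)}$, which gives (i). Lemma \ref{L2} and Eq.\eqref{decay} give (ii). Finally,
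\[
\sum_{\lambda\ne0}|\cR_\lambda|\le\mu(L)\sum_{\lambda\ne0}e^{W(\lambda)}\|\cR_\lambda\|'\le C\eta_\eps\,\mu(L).\qedhere
\]
\end{proof}

For $\Gamma=\Z$ and $W=0$, the bound in (iii) is $C\eps e^{-\alpha/\eps}$, with the exponent of \cite{T1}. Next let $\Gamma=\{k\cdot\omega\}$ and $W(k\cdot\omega)=\beta|k|$, with $|k\cdot\omega|\ge\gamma|k|^{-\ell}$. Minimizing over $|k|$ gives
\[
\mu(\alpha/\eps)\le\exp\bigl(-(1+1/\ell)(\ell\gamma\alpha\beta^\ell/\eps)^{1/(\ell+1)}\bigr),
\]
which is the exponent of \cite{PT}. The same estimate (iii) applies to Liouville vectors and to infinitely many frequencies.

The smooth version is proved by averaging along true orbits, a continuous-time analogue of the discrete averaging of \cite{GV2}.

\begin{thm}[Smooth fields]\label{smooth}
Let $K$ be a compact subset of an open set $D\subset\R^n$, and let $g$ be $C^\infty$ in $x\in D$. Suppose that $g$ and all its $x$-derivatives are bounded, are almost periodic uniformly in $x$ with exponents in $\Gamma$, and converge uniformly as $\eps\to0$ to their values at $\eps=0$. Then for small $\eps>0$ a change of variables $x=h_t(y)$, $y\in K_r$, transforms Eq.\eqref{sys} exactly into Eq.\eqref{slow}. Both $h$ and $\cR$ are almost periodic with exponents in $\Gamma$, and for all $j,k\ge0$
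\[
\sup|D^k(h_t-id)|\to0,\qquad \eps^{-j}\sup|\partial_t^jD^k(\cR-R_1)|\to0\qquad(\eps\to0).
\]
In particular $\cR_\lambda=o((\eps/|\lambda|)^j)$ for every $j$, uniformly in $\lambda\ne0$.
\end{thm}

\begin{proof}
Let $\Phi(\tau',\tau)$ be the solution operator of Eq.\eqref{sys} in the time $\tau=\eps t$. Choose $r$ and $\delta$ small. Apply the first order averaging theorem \cite{BM} to the system and its variational equations. It gives $\Phi(\tau',\tau)-\varphi_{\tau'-\tau}\to0$ in every $C^k(K_{3r})$ for $|\tau'-\tau|\le2\delta$. The convergence is uniform in $\tau$, because the mean of an almost periodic function exists uniformly in the initial time.

Take a smooth $\vartheta$ of integral one, supported in $[-\delta,\delta]$, and put
\[
p_\tau(x)=\int\vartheta(\tau'-\tau)\,\varphi_{\tau-\tau'}(\Phi(\tau',\tau)x)\,d\tau' .
\]
Then $p_\tau\to id$ in every $C^k$, and we set $h_t=p_{\eps t}^{-1}$. For $\tau$ near any $\tau_0$, the solutions in the new variable are
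\[
Y(\tau,x)=p_\tau(\Phi(\tau,\tau_0)x)=\int\vartheta(\tau'-\tau)\,\varphi_{\tau-\tau'}(\Phi(\tau',\tau_0)x)\,d\tau' .
\]
On the right, $\tau$ occurs only in $\vartheta$ and $\varphi$. Hence $Y$ is smooth, and $Y-\varphi_{\tau-\tau_0}(x)\to0$ with all derivatives in $(\tau,x)$, uniformly in $\tau_0$. Since $\cR(\tau/\eps,Y)=\partial_\tau Y$, the estimates follow.

For fixed $\eps$, the construction commutes with time translations and is continuous in $g$ for the uniform $C^k$ norms. Thus the translates of $h$ and $\cR$ converge uniformly along every sequence for which those of $g$ and its derivatives do. This implies almost periodicity and the inclusion of the exponents \cite[Chap.4]{Fi}.
\end{proof}

We return to the RG series. The next theorem is proved in Sec.3.2.

\begin{thm}[Remainder of order $m$]\label{series}
Assume (H$_W$), and let $\rho$ be an admissible radius for $K$. There are $r,\delta,C>0$ such that the following holds on $\R\times K_r$ for every $m\ge1$ with $M_m<\infty$.

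\noindent(i) $u_1,\dots,u_m$ are almost periodic with exponents in $\Gamma$, and
\[
|u_m|+|R_{m+1}|\le C\,m!\,M_m\,\rho^{-m}.
\]
(ii) If $|\eps|\le\min(\delta,\rho N_m^{-1/m})$, then $\psi^{(m)}_t$ is injective and Eq.\eqref{nf} holds with
\[
|S_m|\le C\,m!\,M_m\,\rho^{-m}.
\]
The constants depend on $g$ only as described after Lemma \ref{L1}.
\end{thm}

The condition $|\eps|\le\rho N_m^{-1/m}$ only says that $|\eps|^mN_m\rho^{-m}\le1$.

\begin{cor}[Error estimate]
Assume (H$_W$), fix $T>0$, and let $\eps>0$ be as in the theorems above. Let $y(t)\in K_{r/2}$, $0\le t\le T/\eps$, solve $\dot y=\eps\av\cR(y)$, respectively the $m$-th order RG equation. The solution of Eq.\eqref{sys} with the corresponding initial value satisfies, respectively,
\[
|x(t)-h_t(y(t))|\le C_T\,\eta_\eps\,\mu(\alpha/\eps),\qquad
|x(t)-\psi^{(m)}_t(y(t))|\le C_T\,m!\,M_m(\eps/\rho)^m,
\]
whenever the right hand side is less than $r/4$. The constant $C_T$ is independent of $m$.
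\end{cor}

\begin{proof}
Both truncated fields are bounded by $C\eps$. For $R^{(m)}$, apply Thm.\ref{series}(i) with a slightly larger radius and use $\eps^kN_k\le\rho^k$ for $k\le m$. They are therefore $C\eps$-Lipschitz on $K_{3r/4}$, and Gronwall's inequality applies in the variable $y$.
\end{proof}

For $\Gamma=\Z$ and $W=0$ we have $M_m=1$. Using a slightly larger radius and truncating at $m$ near $\rho/\eps$, we find that the RG equation itself has error $O(e^{-\rho/\eps})$.

The next corollary is a corrected form of \cite[Lemma 2.1 and Thm.2.5]{Ch} in the smooth setting of that paper.

\begin{cor}
Let $g$ be $C^\infty$ in $(x,\eps)$ near $K\times\{0\}$, with $K$ compact, and suppose that $g=\sum g_\lambda e^{i\lambda t}$ with $\sum e^{W(\lambda)}\|g_\lambda\|_{C^k}<\infty$ for all $k$. If $M_m<\infty$, then $u_1,\dots,u_m$ and all their $y$-derivatives are almost periodic uniformly near $K$. For small $\eps$, Eq.\eqref{nf} holds with $S_m$ and its $y$-derivatives bounded.
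\end{cor}

\begin{proof}
We use induction on $k\le m$. By Eq.\eqref{rec}, $D^ju_k(t,y_0)$ depends only on a jet of $g$ at $(y_0,0)$, whose order depends only on $j$ and $k$. Replace $g$ by the corresponding Taylor polynomial on the unit polydisk centered at $y_0$. These polynomials satisfy (H$_W$) with a common majorant, and they have a common small admissible radius for $\{y_0\}$. By Thm.\ref{series} and Cauchy's inequality, $D^ju_k(t,y_0)$ is almost periodic and bounded uniformly in $y_0$. The bound for $D^{j+1}u_k$ gives equicontinuity in $y_0$, and hence uniform almost periodicity. The assertion on $S_m$ follows from Eq.\eqref{S} and Taylor's formula.
\end{proof}

\subsection{Examples}

\begin{exa}\label{ex1}
Consider $\dot x_1=\eps a(t)$, $\dot x_2=\eps b(t)x_1$, where
\[
a=\sum_{j\ge1}2^{-j}e^{-ijt},\qquad b=\sum_{j\ge1}2^{-j}e^{i(j+8^{-j})t}.
\]
The field is analytic and its exponents have no accumulation point. We have $R_1=0$. For any choice of the constants of integration, the second component of $P_2$ is
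\[
b(t)\Bigl(c(y)+\sum_{j\ge1} ij^{-1}2^{-j}e^{-ijt}\Bigr).
\]
Its coefficient at the exponent $8^{-j}$ is $i4^{-j}/j$. If $u_2$ were bounded, it would be almost periodic by the Bohl--Bohr theorem, and its coefficient at $8^{-j}$ would be $2^j/j$. This is impossible. Thus \cite[Lemma 2.1]{Ch} fails at order two, while Thms.\ref{exact} and \ref{smooth} apply on any bounded domain.
\end{exa}

The second example uses the classical mechanism of a resonant drift. Let $\alpha_0>0$, and let $0\le b_\lambda\le1$ satisfy $\sum e^{W(\lambda)}b_\lambda<\infty$. Consider
\begin{equation}\label{drift}
\dot x_1=\eps,\qquad
\dot x_2=\eps\sum_{0<\lambda\in\Gamma}\sum_{j\ge1}b_\lambda j^{-2}e^{-\alpha_0j}\cos(\lambda t-jx_1).
\end{equation}
Here (H$_W$) holds on $D=\{|\mathrm{Im}\,x_1|<\alpha_0\}\times\C$, and every $\alpha<\alpha_0$ is an admissible width for $K=\R^2$. The construction of Thm.\ref{exact} commutes with $x_1\mapsto x_1+2\pi$. For small $\eps$ it therefore yields a transformation of the following kind.

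\begin{prop}\label{ex2}
There is an absolute constant $c>0$ with the following property. Let $\eps=\lambda/j$, where $0<\lambda\in\Gamma$ and $j\ge1$. Suppose that a change of variables $y=p_t(x)$ on $\R\times[-2,2]$, with $|p_t-id|\le c$, transforms Eq.\eqref{drift} into $\dot y=\eps(R(y)+S(t,y))$. Suppose that $R$ is $2\pi$-periodic in $y_1$ and $c$-close to $(1,0)$ in $C^1(\R\times[-3,3])$. Then
\[
\sup|S|\ge c\,b_\lambda\,(\eps/\lambda)^2e^{-\alpha_0\lambda/\eps}.
\]
\end{prop}

\begin{proof}
Put $A=b_\lambda j^{-2}e^{-\alpha_0j}\le1$ and $\delta=\sup|S|$. We may assume $A>0$ and $\delta\le c$. We use the time $\tau=\eps t$. Along $x_1=\tau+\theta$, the mean velocity of $x_2$ is
\[
d(\theta)=\sum_{\lambda'=\eps j'}b_{\lambda'}j'^{-2}e^{-\alpha_0j'}\cos j'\theta .
\]
We have $d(0)\ge A$. Since $d$ has mean zero, it is negative somewhere. The system is invariant under translations of $x_2$, so there are two solution arcs in $|x_2|\le1$. One falls from $x_2=1$ to $x_2=-1$. The other rises from $-1$ to $1$ in time at most $3/A$.

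Let $\Pi$ be the return map of $R$ to the lines $y_1\in2\pi\Z$; it is increasing. Along either arc, let $z_l$ be the successive values of $y_2$ on these lines. By Gronwall's inequality, with an absolute constant $C_0$,
\[
|z_{l+1}-\Pi(z_l)|\le C_0\delta,\qquad |z_{l+1}-z_l|\le C_0c .
\]
For small $c$, the first and last $z_l$ are close to the initial and final heights of the arc.

Suppose that $\Pi(z)<z-C_0\delta$ for some $|z|\le1/2$. Then $z_l\le z$ implies $z_{l+1}<z$, and the rising arc cannot pass $z$. In the same way the falling arc excludes $\Pi(z)>z+C_0\delta$. Hence $|z_{l+1}-z_l|\le2C_0\delta$ whenever $|z_l|\le1/2$. The rising arc thus makes at least $1/(4C_0\delta)$ returns, each taking time at least $\pi$. This gives $\delta\ge\pi A/(12C_0)$.
\end{proof}

So, for every $\Gamma$ and $W$, the factor $e^{-\alpha|\lambda|/\eps}$ in Thm.\ref{exact} cannot be improved by a larger constant in the exponent. We prove this for the family \eqref{drift} only, and do not claim it for every pair $(f,K)$. For the radius $\rho$, the next section gives a statement valid for every $f$.

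\section{Infinite order RG equation}

In this section we find the exact growth of the RG series and prove Thm.\ref{series}.

\subsection{Rate of divergence}

Let $D$ be bounded and convex, let $f$ be bounded and holomorphic on $D$, and let $f(y_0)\ne0$. Let $\rho_*$ be the supremum of the admissible radii for $\{y_0\}$. It is finite by Liouville's theorem. Let $\cE$ be the Banach space of fields $w=\sum_{\lambda\ne0}w_\lambda(x)e^{i\lambda t}$ with holomorphic coefficients and norm $\sum e^{W(\lambda)}\sup_D|w_\lambda|$. We consider $g=f+w$.

\begin{thm}\label{generic}
For all $w$ in a residual subset of $\cE$ the following holds.

\noindent(i) If $m$ is the least integer with $M_m=\infty$, then $u_m(t,y_0)$ is unbounded in $t$.

\noindent(ii) If all $M_m$ are finite, then
\[
\limsup_{m\to\infty}\Bigl(\frac{|R_{m+1}(y_0)|}{m!\,M_m}\Bigr)^{1/m}=\frac1{\rho_*} .
\]
If $f$ and $y_0$ are real and $D$ is invariant under conjugation, the same is true in the subspace of real fields $w$.
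\end{thm}

Thus $M_m<\infty$ is necessary and sufficient for $u_1,\dots,u_m$ to be bounded throughout the class (H$_W$). Since $\av{S_m(t,y_0,0)}=R_{m+1}(y_0)$, the number $\rho$ in Thm.\ref{series} cannot be taken larger than $\rho_*$. By Eq.\eqref{Nm}, the infinite order RG equation defined by Eq.\eqref{rec} generically diverges at $y_0$ for every $\eps\ne0$.

\subsection{Proof of Theorem \ref{series}}

Choose admissible radii $\rho<\rho_1<\rho_2<\rho_3$ and put $q=(\rho_3/\rho_2)^{1/2}$. Apply Lemmas \ref{L1} and \ref{L2} with $Q=\{|\kappa|<\rho_3\}$ and a fixed large $L_0$. For each $L\ge L_0$ we obtain $Y^L=y+\xi$, $h^L$ and $V^L$, all holomorphic in $|\eps|<\rho_3/L$. We shall let $L\to\infty$ in their Taylor coefficients.

\medskip\noindent\textbf{Step 1: comparison of two strips.}
For $|\kappa|<\rho_3/q$, put $\xi'(t,\sigma,y,\kappa,L)=\xi(t,\sigma/q,y,q\kappa,qL)$. Then $y+\xi'$ is $Y^{qL}$ at the same $t$, $s$ and $\eps$, and $\|\xi'\|\le C\eta$. The equation $\chi=y+\xi'(y)-\xi(\chi)$ is solved by contraction in $y+\cF^n$, with $Q$ replaced by the smaller disk. This gives $\|\chi-y\|\le C\eta$ and
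\[
Y^{qL}(t,s,y)=Y^L(t,s,\chi(t,s,y)).
\]
By the implicit function theorem, $\chi$ is $C^1$ in $(t,s)$ for $|s|\le L$. Both $Y^L$ and $Y^{qL}$ solve $\bar\partial Y=F(t,\sigma,Y)$ there. Applying $\bar\partial$ to the last identity gives $DY^L\,\bar\partial\chi=0$. Hence $\chi$ is holomorphic in $t+is$.

For $\lambda\ne0$ put $c_\lambda=e^{W(\lambda)}(\|\chi_\lambda\|+\|LV_\lambda\|')$. These numbers are independent of $L$, and $\sum c_\lambda\le C$. By Eq.\eqref{decay}, at $s=0$,
\[
|\chi-\av\chi|+L|V^L-\av{V^L}|\le\Delta(L):=\sum_{\lambda\ne0}c_\lambda e^{-W(\lambda)-L|\lambda|}.
\]
We normalize at $t=0$ by setting
\[
\psi^L_t=h^L_t\circ(h^L_0)^{-1},\qquad R^L=\bigl(Dh^L_0\,V^L|_{s=0}\bigr)\circ(h_0^L)^{-1}.
\]
Eq.\eqref{conj} becomes
\begin{equation}\label{conjL}
\partial_t\psi^L+D\psi^L\,R^L=\eps g(t,\psi^L,\eps),\qquad\psi^L_0=id .
\end{equation}
At $\eps=0$ we have $\psi^L=id$ and $R^L=0$. If $x=h_0^{qL}(y)$, then $\psi_t^{qL}(x)=h_t^L(\chi(t,0,y))$ and $\psi^L_t(x)=h^L_t(\chi(0,0,y))$. Therefore, for $|\eps|<\rho_3/(qL)$,
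\begin{equation}\label{diff}
|\psi^{qL}-\psi^L|\le C\Delta(L),\qquad |R^L-\av{R^L}|\le C\Delta(L)/L .
\end{equation}

\medskip\noindent\textbf{Step 2: the coefficients.}
Let $u_k^L$ and $R_k^L$ be the coefficients of $\eps^k$ in $\psi^L$ and $R^L$. Put $L_j=q^jL_0$. Comparing each term with an integral over $[L_j/q,L_j]$ gives
\[
\sum_{j\ge0}e^{-L_j|\lambda|}L_j^k\le\frac{q^k}{\log q}\int_0^\infty e^{-L|\lambda|}L^{k-1}dL=\frac{q^k(k-1)!}{|\lambda|^k\log q}.
\]
Hence $\sum_j\Delta(L_j)L_j^k\le Cq^k(k-1)!\,M_k$.

Suppose that $M_k<\infty$. By Eq.\eqref{diff} and Cauchy's inequality in $\eps$, we have $R_k^{L_j}-\av{R_k^{L_j}}\to0$ uniformly, and
\[
|u_k^{L_{j+1}}-u_k^{L_j}|\le C\Delta(L_j)(qL_j/\rho_3)^k .
\]
So $u_k^{L_j}$ converges uniformly on $\R\times K_r$. The limit $u_k^\infty$ is almost periodic with exponents in $\Gamma$. By Eq.\eqref{Nm},
\begin{equation}\label{uk}
|u_k^\infty|\le C(L_0/\rho_3)^k+C(q^2/\rho_3)^k(k-1)!\,M_k\le CN_k\rho_2^{-k}.
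\end{equation}

We show by induction that $u_k^\infty=u_k$ and $R_k^{L_j}\to R_k$. Here convergence is uniform in $t$ and locally uniform in $y$, so it passes to $y$-derivatives. The coefficient of $\eps^k$ in Eq.\eqref{conjL} and the induction hypothesis give
\[
\partial_tu_k^{L_j}+R_k^{L_j}\to P_k .
\]
Taking means gives $\av{R_k^{L_j}}\to R_k$, and hence $R_k^{L_j}\to R_k$. Integrating from $t=0$, where $u_k^{L_j}$ vanishes, gives $u_k^\infty=u_k$. This proves the assertions on $u_k$ in (i).

\medskip\noindent\textbf{Step 3: the remainder.}
Let $M_m<\infty$ and $\varrho=\min(\delta,\rho_1N_m^{-1/m})$. By Eqs.\eqref{uk} and \eqref{Nm},
\[
\sum_{k\le m}|u_k|\varrho^k\le C\sum_{k:\,M_k<\infty}\min\bigl(N_k(\delta/\rho_2)^k,(\rho_1/\rho_2)^k\bigr).
\]
The right hand side is independent of $m$, and it tends to $0$ with $\delta$ by dominated convergence. Fix $\delta<\eps_1$ so small that $\psi^{(m)}_t$ is $C^1$-close to the identity on a smaller $K_r$ for $|\eps|\le\varrho$. In particular it is injective. On this disk the function
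\[
\eps\,\av{D\psi^{(m)}}^{-1}\av{g(t,\psi^{(m)},\eps)}
\]
is holomorphic in $\eps$ and bounded by $C\varrho$. By Eq.\eqref{rec}, its Taylor coefficients of orders $1,\dots,m+1$ are $R_1,\dots,R_{m+1}$. Hence $|R_k|\le C\varrho^{1-k}$ for $k\le m+1$.

It follows that $R^{(m)}$, and the function $B$ in Eq.\eqref{S}, are bounded by $Cm\varrho$ on the disk. The Taylor polynomial $\partial_t\psi^{(m)}$ of $B$ is then bounded by $Cm^2\varrho$. Since $B-\partial_t\psi^{(m)}$ vanishes to order $m+1$ at $\eps=0$, the Schwarz lemma gives $|S_m|\le Cm^2\varrho^{-m}$. Finally, Eq.\eqref{Nm} gives
\[
m^2\varrho^{-m}\le Cm^2N_m\rho_1^{-m}\le CN_m\rho^{-m}.
\]
This proves (ii) and the bound for $R_{m+1}$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{generic}}

Suppose that $M_1,\dots,M_{k-1}$ are finite. By Eq.\eqref{rec}, $R_k(y_0)$ and $u_k(t,y_0)$, for fixed $t$, are polynomials in $w$ of degree at most $k$. The quantity \eqref{eta} tends to zero uniformly on compact subsets of $\cE$, so the constants in Thm.\ref{series} are uniform on such sets. These polynomials are therefore bounded on compact sets, and hence continuous.

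We compute their linear parts. Put $\cL v=Dv\,f-Df\,v$, so that
\begin{equation}\label{pull}
\Lambda_v(\zeta):=D\varphi_\zeta(y_0)^{-1}v(\varphi_\zeta(y_0))=\sum_{k\ge0}\frac{\zeta^k}{k!}\cL^kv(y_0)
\end{equation}
near $\zeta=0$. At $w=0$ the RG transformation is the identity and the RG field is $\eps f$. For $w=e^{i\lambda t}v(x)$, their first variations $\tilde\psi$ and $\tilde R$ satisfy
\[
\partial_t\tilde\psi+\eps\cL\tilde\psi+\tilde R=\eps e^{i\lambda t}v,\qquad\tilde\psi|_{t=0}=0 .
\]
The formal solution is $\tilde\psi=(e^{i\lambda t}-1)c$, $\tilde R=\eps\cL c$, with $c=\eps(i\lambda+\eps\cL)^{-1}v$. Thus the linear parts of $u_m$ and $R_{m+1}$ are
\begin{equation}\label{lin}
\frac{(-1)^{m-1}}{(i\lambda)^m}(e^{i\lambda t}-1)\cL^{m-1}v,\qquad\frac{(-1)^{m-1}}{(i\lambda)^m}\cL^mv .
\end{equation}
In the real case, a bound for a linear part on real fields extends to $\cE$ by complex linearity. The arguments below therefore cover both cases.

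\medskip\noindent\textbf{Proof of (i).}
The sets $\{w:\sup_t|u_m(t,y_0)|\le J\}$, $J=1,2,\dots$, are closed. Suppose that one contains a ball. Since the degree is at most $m$, the linear part of $u_m(t,y_0)$ is then bounded on the unit ball, uniformly in $t$. Testing on $w=e^{-W(\lambda)}e^{i\lambda t}v$ and using Eq.\eqref{lin}, we get
\[
M_m|\cL^{m-1}v(y_0)|\le C\sup|v|
\]
whenever $\cL^{m-1}v(y_0)\ne0$. Choose a linear form $l$ with $l(f(y_0))=1$, and put $v=l(x-y_0)^{m-1}e_1$. Then $\cL^{m-1}v(y_0)=(m-1)!\,e_1$, so $M_m<\infty$. This is a contradiction, and (i) follows from Baire's theorem.

\medskip\noindent\textbf{Proof of (ii).}
The upper limit is at most $1/\rho_*$ by Thm.\ref{series}. If it is smaller, then $w$ belongs to one of the closed sets
\[
A_J=\{w:|R_{m+1}(y_0;w)|\le JN_m\rho_J^{-m}\ \text{for all }m\ge1\},\qquad\rho_J=\rho_*+1/J .
\]
Suppose that $A_J$ contains a ball centered at $w_0$. We shall derive a contradiction.

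For $\|w_1\|\le1$ and $c\in[-1,1]$, consider the polynomials
\[
p_m(z)=R_{m+1}\bigl(y_0;w_0+z(cw_1-w_0)\bigr).
\]
They are bounded by $JN_m\rho_J^{-m}$ on a real interval $[-\delta,\delta]$, where $\delta<1$ is independent of $w_1$ and $c$. For any $\rho<\rho_*$, Thm.\ref{series} bounds them on $|z|\le2$ by $C(w_1,\rho)N_m\rho^{-m}$. Let $\vartheta\in(0,1)$ be the harmonic measure of $[-\delta,\delta]$ at $z=1$ in the slit disk $\{|z|<2\}\setminus[-\delta,\delta]$. The two-constants theorem \cite{Ra} gives
\[
|R_{m+1}(y_0;cw_1)|=|p_m(1)|\le C(w_1)N_m\tilde\rho^{-m},\qquad\tilde\rho=\rho_J^{\vartheta}\rho^{1-\vartheta}.
\]
Choose $\rho$ so close to $\rho_*$ that $\tilde\rho>\rho_*$. This choice is independent of $w_1$.

By Bernstein's inequality in $c$, the linear part of $R_{m+1}(y_0)$ at $w_1$ is at most $m+1$ times the same bound. By the uniform boundedness principle, the constant may be taken independent of $w_1$. Test on $e^{-W(\lambda)}e^{i\lambda t}v$, take the supremum over $\lambda$, and cancel $M_m$. Eq.\eqref{lin} gives
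\[
|\cL^mv(y_0)|\le C(m+1)!\,\tilde\rho^{-m}\sup_D|v|
\]
for all bounded holomorphic $v$. By Eq.\eqref{pull}, $\Lambda_v$ extends holomorphically to $|\zeta|<\tilde\rho$, with $|\Lambda_v(\zeta)|\le C(\zeta)\sup_D|v|$.

Taking $v$ constant, we see that $A(\zeta)=D\varphi_\zeta(y_0)^{-1}$ extends holomorphically to this disk. Taking $v(x)=x$, we see that $\varphi_\zeta(y_0)$ extends to a meromorphic function $X(\zeta)$. Now take $v=e^{kl(x)}e_1$, where $l$ is a linear form and $k\ge1$. Where $\det A\ne0$, the identity theorem gives $\Lambda_v=A\,v(X)$. Taking $k$-th roots in the bound for $\Lambda_v$ and letting $k\to\infty$, we obtain
\[
\mathrm{Re}\,l(X(\zeta))\le\sup_D\mathrm{Re}\,l .
\]
Since $D$ is convex, $X$ takes its values in $\bar D$. It is thus bounded and has no poles. If it reached $\partial D$, the maximum principle for a supporting form would contradict $X(0)\in D$. Hence $X$ takes its values in $D$, and it solves $X'=f(X)$ on the whole disk $|\zeta|<\tilde\rho$. This contradicts $\tilde\rho>\rho_*$.

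Each $A_J$ is therefore nowhere dense, and (ii) follows. \hfill$\blacksquare$

\end{document}
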